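\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\done}{\hfill$\Box$}

\title{Sign randomization of score differences:\\ weak convergence without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehm and Kr\"uger test whether one forecast dominates another by attaching random signs to differences of elementary scores. Their main limit theorem says that, for quantile and expectile forecasts, the randomized process converges weakly, given the data, to a continuous Gaussian process. We give a short proof. Each score difference has bounded variation in the threshold parameter, convexity reduces such functions to single jumps, and a signed sum of single jumps is a random walk. Doob's inequality then takes the place of covering numbers and chaining. The proof needs weaker assumptions than the original and also covers the process without interpolation.

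\medskip\noindent
\textbf{MSC subject classifications:} 60F17, 62G09, 62M20.\\
\textbf{Keywords and phrases:} comparative forecast evaluation, randomization, maximal inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Which of two point forecasts looks better can depend on the scoring function used to judge them, even among scoring functions that are consistent for the same target. One would therefore like to know when a ranking holds for all of them. For quantiles and expectiles the consistent scoring functions are mixtures of elementary scores $S_\theta$ with a real threshold $\theta$ \cite{EGJK}. The comparison thus concerns a single curve, the sum of the score differences as a function of $\theta$.

Ehm and Kr\"uger \cite{EK} obtain critical values for tests based on this curve by multiplying its summands by independent random signs. Their main result \cite[Theorem 4.1]{EK} is a functional central limit theorem for the randomized curve. It holds conditionally on the data and so requires no model for them. The proof establishes H\"older and tail bounds for second moments, carries them over to an interpolated process, estimates covering numbers, and applies an entropy bound.

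Here we prove the theorem from an inequality for random walks. If every summand were a step function with one jump, then sorting the jump locations would turn the randomized curve into a random walk. The actual summands have several jumps and, for expectiles, sloping pieces. But the fourth moment of the oscillation is a \emph{convex} function of the summands, and among functions of given total variation the single jumps are extremal. So the random walk is the worst case. Adding the resulting bounds over the cells of a finite partition of $\R$ gives tightness, for both functionals and for the tails at once.

Sections \ref{sec:setup} and \ref{sec:asy} contain the setup and the statements, and Section \ref{sec:disc} relates the argument to earlier work. The proof of the main theorem consists of Lemmas \ref{lem:max} and \ref{lem:var} and the three steps following them in Section \ref{sec:proofs}. For completeness we also derive the unconditional companion result \cite[Theorem 4.2]{EK}.

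\section{Testing for forecast dominance -- Formal setup}\label{sec:setup}

The data are triplets $(x_{k1},x_{k2},y_k)$, $k\ge1$, each consisting of two forecasts and an observation. Fix a level $\alpha\in(0,1)$. The elementary scores of \cite{EGJK} can be written as $S_\theta(x,y)=I(\theta,y)(\one_{\theta<x}-\one_{\theta<y})$, where
\[
I(\theta,y)=\begin{cases}\one_{y\le\theta}-\alpha&\text{for $\alpha$-quantiles},\\
(1-\alpha)(\theta-y)_+-\alpha(y-\theta)_+&\text{for $\alpha$-expectiles}.\end{cases}
\]
The $k$-th score difference is therefore
\begin{equation}\label{dk}
d_k(\theta)=S_\theta(x_{k1},y_k)-S_\theta(x_{k2},y_k)=I(\theta,y_k)\,(\one_{\theta<x_{k1}}-\one_{\theta<x_{k2}}).
\end{equation}
The test of \cite{EK} compares a functional of $D_n=n^{-1/2}\sum_{k\le n}d_k$, such as its supremum, with the distribution of the same functional of
\[
D_n^*(\theta)=n^{-1/2}\sum\nolimits_{k\le n}\sigma_k\,d_k(\theta),\qquad\theta\in\R .
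\]
Here the $\sigma_k$ are independent and uniform on $\{-1,1\}$. We write $E^*$ for expectation over the signs with the data held fixed.

\section{Asymptotics for quantile and expectile forecasts}\label{sec:asy}

Let $F_{n1},F_{n2},G_n$ be the empirical distributions of the first $n$ values of $x_{k1},x_{k2},y_k$, and let $m_k=|y_k-x_{k1}|\vee|y_k-x_{k2}|$. To treat both functionals together, put
\[
\begin{array}{lll}
\text{for quantiles:}&H_n=F_{n1}+F_{n2}+G_n,\quad&w_k=1;\\[2pt]
\text{for expectiles:}&H_n=F_{n1}+F_{n2},&w_k=m_k .
\end{array}
\]

\subsection{Conditional weak convergence of $D_n^*$}

In this subsection the data are a fixed sequence. The conditions are those of \cite{EK}.

\medskip\noindent\textsc{Assumptions.}
\begin{itemize}
\item[(C1)] For all $s,t\in\R$, $\gamma_n(s,t)=n^{-1}\sum_{k\le n}d_k(s)d_k(t)$ tends to a limit $\gamma(s,t)$, and $\gamma(t,t)>0$.
\item[(C2)] For some $\kappa\in(0,1)$, $B>0$ and $0<\beta_n\to0$, and all large $n$,
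\[
\sup\nolimits_\theta H_n([\theta,\theta+r])\le B(r\vee\beta_n)^\kappa,\qquad 0\le r\le1 .
\]
\item[(C3)] In the expectile case, $\sup_n n^{-1}\sum_{k\le n}m_k^4<\infty$.
\item[(C4)] For some $\nu,A>0$ and all large $n$, $(F_{n1}+F_{n2})([-L,L]^c)\le AL^{-\nu}$ for every $L\ge1$.
\end{itemize}

\noindent\textbf{\emph{Discussion of the assumptions.}}
We use neither the positivity in (C1) nor the rates in (C2) and (C4). Conditions (C2) to (C4) enter only through their immediate consequences
\begin{gather}
\lim_{r\downarrow0}\,\limsup_n\,\sup_\theta H_n([\theta,\theta+r])=0,\qquad
\lim_{L\to\infty}\limsup_n\,(F_{n1}+F_{n2})([-L,L]^c)=0,\label{spread}\\
W:=\sup\nolimits_n n^{-1}\sum\nolimits_{k\le n}w_k^3<\infty.\label{third}
\end{gather}

Let $\ell_0^\infty$ be the space of bounded measurable functions on $\R$ that tend to zero at $\pm\infty$, with the supremum norm. Let $\bar D_n$ be the piecewise linear function that agrees with $D_n^*$ on the grid $\beta_n\mathbb Z$. Both $D_n^*$ and $\bar D_n$ belong to $\ell_0^\infty$. Each takes at most $2^n$ values, so no question of measurability arises.

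\begin{thm}\label{thm:main}
Suppose (C1) to (C4) hold. Then there is a centered Gaussian process $Z$ with covariance $\gamma$ and continuous paths such that both $\bar D_n$ and $D_n^*$ converge weakly to $Z$ in $\ell_0^\infty$. This remains true, for any mesh $0<\beta_n\to0$, if (C2) to (C4) are replaced by \eqref{spread} and \eqref{third} and the positivity in (C1) is dropped.
\end{thm}

The assertion about $\bar D_n$ under (C1) to (C4) is \cite[Theorem 4.1]{EK}. The weaker conditions are easy to verify for random data, with no mixing assumption.

\begin{cor}\label{cor:erg}
Let the triplets be stationary and ergodic, and let $x_{11},x_{12}$ have continuous distributions. Assume that $y_1$ has a continuous distribution in the quantile case, and that $E\,m_1^3<\infty$ in the expectile case. Then the conclusion of Theorem \ref{thm:main} holds for almost every data sequence, with $\gamma(s,t)=E\,d_1(s)d_1(t)$.
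\end{cor}

\subsection{Weak convergence of $\widetilde D_n$}

Now let the triplets be random and adapted to a filtration $(\cF_k)$. Put $\widetilde d_k=d_k-E[d_k\mid\cF_{k-1}]$ and $\widetilde D_n=n^{-1/2}\sum_{k\le n}\widetilde d_k$. Fix $b>1$ in the quantile case and $b>2$ in the expectile case. We require the following for some $p\ge1$.

\medskip\noindent\textsc{Assumptions.}
\begin{itemize}
\item[(A1)] For all $s,t$, $n^{-1}\sum_{k\le n}\widetilde d_k(s)\widetilde d_k(t)$ tends in probability to a constant $\widetilde\gamma(s,t)$.
\item[(A2)] For some $B>0$ and $0<\beta_n\to0$, and all large $n$,
\[
\sup\nolimits_\theta E\,H_n([\theta,\theta+r])^p\le B(r\vee\beta_n)^b,\qquad0\le r\le1 .
\]
\item[(A3)] In the expectile case, $\sup_nn^{-1}\sum_{k\le n}E\,m_k^{4p}<\infty$.
\end{itemize}
In \cite{EK} these conditions are imposed for every $b>1$, and the proof selects one $b$ in the above range, together with its grid. There (A2) is also assumed for a conditional version of $H_n$, which we do not need. Let $\hat D_n$ be the linear interpolant of $\widetilde D_n$ on $\beta_n\mathbb Z$.

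\begin{thm}\label{thm:comp}
Suppose (A1) to (A3) hold. Then there is a centered Gaussian process $\widetilde Z$ with covariance $\widetilde\gamma$ and continuous paths such that $\hat D_n$ converges weakly to $\widetilde Z$ in $\ell^\infty(\Theta)$ for each bounded interval $\Theta$.
\end{thm}

\section{Discussion}\label{sec:disc}

\textit{The original proof.} The argument in \cite[Section 8]{EK} sees the score differences through the second moments of the increments of $D_n^*$. Passing from increments to suprema then requires chaining. This accounts for the power rates in (C2) and (C4), and for the interpolation, which removes the floor $\beta_n$ from the H\"older bound. Total variation controls a supremum directly. Lemmas 8.1 and 8.2 of \cite{EK}, the covering numbers, the entropy bound and the separate tail argument all become unnecessary.

\textit{General limit theorems.} Sums of independent monotone processes, and differences of such, are within the scope of Pollard's functional central limit theorem \cite{Po}, as used for instance in \cite{BGY}, and of the results in \cite[Section 2.11]{VW}. These offer another route to Theorem \ref{thm:main}, and we make no claim that the weaker assumptions are beyond their reach. Their proofs rest on chaining with packing or bracketing numbers, however, so citing them relocates the work. The only maximal inequality behind our proof of Theorem \ref{thm:main} is Doob's.

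\textit{Origin of the ingredients.} Each device used here is classical. Sorting the observations in a symmetrized empirical distribution function produces a random walk; for symmetrization bounds on weighted versions see Marcus and Zinn \cite{MZ}. Viewing functions of bounded variation as mixtures of indicators is familiar from Dudley \cite{Du}; see also \cite{RW}. In those works such functions index the process, whereas here each summand is such a function of the index. Adding maximal inequalities over short blocks is the textbook way to prove Donsker's theorem \cite{Bi}. Our contribution is to combine these devices into a direct proof. For Theorem \ref{thm:comp} sorting is unavailable, since it destroys the martingale property. There we keep the Burkholder--Kolmogorov scheme of \cite{EK} and only shorten the estimates.

\textit{Test size control.} Besides the two limit theorems, the validity argument for the one-sided test in \cite{EK} relies on a conjectured one-sided version of Anderson's inequality. Fogarty \cite{Fo} has since proved that conjecture from the Ehrhard--Borell inequality. It plays no role below.

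\section{Proofs}\label{sec:proofs}

For Theorem \ref{thm:main} we quote two standard facts.

\smallskip\noindent
\emph{Doob's inequality.} If $S_1,\dots,S_n$ is a martingale and $q>1$, then $\|\max_j|S_j|\|_q\le\frac q{q-1}\|S_n\|_q$.

\smallskip\noindent
\emph{Convergence criterion} \cite[Theorems 1.5.4, 1.5.7 and Addendum 1.5.8]{VW}. Let $(U,\rho)$ be a totally bounded metric space and $X_n$ random elements of $\ell^\infty(U)$ whose finite-dimensional distributions converge. Suppose that for every $\epsilon>0$
\begin{equation}\label{equi}
\lim_{\delta\downarrow0}\,\limsup_n\,Pr\Big[\sup_{\rho(s,t)<\delta}|X_n(s)-X_n(t)|>\epsilon\Big]=0 .
\end{equation}
Then $X_n$ converges weakly in $\ell^\infty(U)$ to a tight process with $\rho$-continuous paths.

\smallskip
We write $\osc_Jf=\sup_{s,t\in J}|f(t)-f(s)|$.

\begin{lem}\label{lem:max}
Let $f_1,\dots,f_n$ be non-random functions on an interval $J$ with finite total variations $v_1,\dots,v_n$. Then
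\[
E^*\Big(\osc_J\sum\nolimits_k\sigma_kf_k\Big)^4\le160\,\Big(\sum\nolimits_kv_k^2\Big)^2 .
\]
\end{lem}

\noindent\emph{Proof.}
There are only finitely many sign patterns, so it suffices to bound the oscillation over an arbitrary finite set $t_0<\dots<t_q$ in $J$. Let $a_k\in\R^q$ have coordinates $a_{ki}=f_k(t_i)-f_k(t_{i-1})$, so that $\sum_i|a_{ki}|\le v_k$. The fourth moment of the oscillation over this set is at most $2^4\,\Psi(a_1,\dots,a_n)$, where
\[
\Psi(a_1,\dots,a_n)=E^*\max_{j\le q}\Big|\sum\nolimits_k\sigma_k\,(a_{k1}+\dots+a_{kj})\Big|^4 .
\]
The function $\Psi$ is convex. Its maximum over the product of the $\ell^1$-balls $\{\sum_i|a_{ki}|\le v_k\}$ is therefore attained at a vertex, where each $a_k$ is $\pm v_k$ times a coordinate vector $e_{i_k}$. At such a vertex the sum inside $\Psi$ equals $\sum_{k:\,i_k\le j}\pm v_k\sigma_k$. Relabel the indices so that $i_1\le\dots\le i_n$; this does not depend on the $\sigma_k$. The sums are then partial sums of one random walk with independent symmetric steps of sizes $v_k$. By Doob's inequality,
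\[
\Psi\le(4/3)^4\,E^*\Big(\sum\nolimits_kv_k\sigma_k\Big)^4\le3\,(4/3)^4\Big(\sum\nolimits_kv_k^2\Big)^2\le10\,\Big(\sum\nolimits_kv_k^2\Big)^2 .\tag*{$\Box$}
\]

From now on $v_k(J)$ is the total variation of $d_k$ on a closed interval $J$. Put $\chi_k(J)=1$ if $J$ contains $x_{k1}$ or $x_{k2}$, or if we are in the quantile case and $J$ is bounded and contains $y_k$. Otherwise put $\chi_k(J)=0$. The average $h_n(J)=n^{-1}\sum_{k\le n}\chi_k(J)$ is at most $H_n(J)$ for bounded $J$, and at most $(F_{n1}+F_{n2})(J)$ for a half-line.

\begin{lem}\label{lem:var}
We have $|d_k|\le w_k$ and $v_k(\R)\le4w_k$. If $r\ge0$ and $J$ is a half-line or has length at most $r$, then $v_k(J)\le r+4w_k\chi_k(J)$.
\end{lem}

\noindent\emph{Proof.}
By \eqref{dk}, $d_k$ vanishes outside $[x_{k1}\wedge x_{k2},\,x_{k1}\vee x_{k2})$. On this interval it equals $\pm I(\cdot,y_k)$, which is monotone and bounded there by $w_k$ in absolute value. The two endpoints thus contribute at most $w_k$ each to the variation, and the monotone piece at most $2w_k$. This proves the first claim, and the second when $\chi_k(J)=1$. If $\chi_k(J)=0$, then $d_k$ is zero on $J$ when $J$ is a half-line. When $J$ is bounded, $d_k$ is constant on $J$ for quantiles and $1$-Lipschitz on $J$ for expectiles. \done

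\medskip\noindent
\textbf{\emph{Proof of Theorem \ref{thm:main}.}}

\smallskip\noindent
\emph{Step 1: Finite-dimensional distributions.}
A linear combination $\sum_jc_jD_n^*(\theta_j)$ has the form $\sum_ku_{nk}\sigma_k$. By (C1), $\sum_ku_{nk}^2\to V=\sum_{i,j}c_ic_j\gamma(\theta_i,\theta_j)$. Since $|d_k|\le w_k\le(nW)^{1/3}$ for $k\le n$, we have $\max_k|u_{nk}|=O(n^{-1/6})$. Hence the characteristic function $\prod_k\cos(tu_{nk})$ tends to $e^{-t^2V/2}$. The limiting distributions are thus centered Gaussian with covariance $\gamma$.

\smallskip\noindent
\emph{Step 2: Oscillations.}
The points $j/N$, $|j|\le N^2$, cut $\R$ into finitely many closed cells, two of which are half-lines. Call this collection $\cP_N$, and put
\[
\Omega_{n,N}=\max_{J\in\cP_N}\osc_JD_n^*,\qquad h_{n,N}=\max_{J\in\cP_N}h_n(J).
\]
By Lemma \ref{lem:max} and the Cauchy--Schwarz inequality,
\[
E^*\Omega_{n,N}^4\le160\sum_{J\in\cP_N}\Big(\frac1n\sum_{k\le n}v_k(J)^2\Big)^2
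\le160\sum_{J\in\cP_N}\Big(\frac1n\sum_{k\le n}v_k(J)\Big)\Big(\frac1n\sum_{k\le n}v_k(J)^3\Big).
\]
By Lemma \ref{lem:var} and H\"older's inequality, the first factor is at most $N^{-1}+4W^{1/3}h_{n,N}^{2/3}$ for every cell. The second factors add up to at most $64W$, because variation is additive over cells and so $\sum_Jv_k(J)^3\le v_k(\R)^3\le64w_k^3$. Now \eqref{spread} gives $\lim_N\limsup_nh_{n,N}=0$. Therefore
\begin{equation}\label{key}
\lim_{N\to\infty}\limsup_n\,E^*\Omega_{n,N}^4=0 .
\end{equation}

\smallskip\noindent
\emph{Step 3: Conclusion.}
The line is totally bounded in the metric $\rho(s,t)=|\arctan s-\arctan t|$. For fixed $N$, any two points that are sufficiently $\rho$-close lie in the same cell or in adjacent cells. The values of $D_n^*$ at such points differ by at most $2\Omega_{n,N}$. So \eqref{key} implies \eqref{equi}, and with Step 1 the criterion shows that $D_n^*$ converges weakly in $\ell^\infty(\R)$ to a centered Gaussian process $Z$ with covariance $\gamma$ and continuous paths.

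Each value $\bar D_n(\theta)$ is a convex combination of values of $D_n^*$ at points within $\beta_n$ of $\theta$. Once $\beta_n\le1/N$, this gives $\|\bar D_n-D_n^*\|_\infty\le2\Omega_{n,N}$. By \eqref{key} the difference tends to zero in probability, so $\bar D_n$ has the same limit.

Finally, both sequences lie in the closed subspace $\ell_0^\infty$ of $\ell^\infty(\R)$. By the portmanteau theorem, $Z\in\ell_0^\infty$ almost surely and the convergence holds in $\ell_0^\infty$. \done

\medskip\noindent
\textbf{\emph{Proof of Theorem \ref{thm:comp}.}}
Let $n$ be large, and let $K$ denote constants independent of $n,s,t$. Take $J=[s,t]$ of length at most $1$, and put $r=(t-s)\vee\beta_n$ and $\xi_k=d_k(t)-d_k(s)$. We use two martingale inequalities:
\begin{itemize}
\item $\|\sum_k\eta_k\|_{2p}^2\le K\|\sum_k\eta_k^2\|_p$ for martingale differences $\eta_k$ \cite[Theorem 9]{Bu};
\item $\|\sum_kE[z_k\mid\cF_{k-1}]\|_p\le p\,\|\sum_kz_k\|_p$ for $z_k\ge0$.
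\end{itemize}
The second is the well-known dual form of Doob's inequality. It is trivial for $p=1$. For $p>1$ it follows from $E\,Y\sum_kE[z_k\mid\cF_{k-1}]\le E\,(\max_kE[Y\mid\cF_{k-1}])\sum_kz_k$, for $Y\ge0$ in $L^{p/(p-1)}$, by the inequalities of H\"older and Doob. Since $(\xi_k-E[\xi_k\mid\cF_{k-1}])^2\le2\xi_k^2+2E[\xi_k^2\mid\cF_{k-1}]$, these inequalities and Lemma \ref{lem:var} give
\[
E|\widetilde D_n(t)-\widetilde D_n(s)|^{2p}\le K\,E\Big(\frac1n\sum_{k\le n}\xi_k^2\Big)^p
\le Kr^{2p}+K\,E\Big(\frac1n\sum_{k\le n}w_k^2\chi_k(J)\Big)^p .
\]
For quantiles the last expectation is at most $E\,H_n(J)^p\le Br^b$. For expectiles, two applications of Cauchy--Schwarz bound it by $\{E(n^{-1}\sum_km_k^4)^p\;E\,H_n(J)^p\}^{1/2}$, which is at most $Kr^{b/2}$ by Jensen's inequality, (A3) and (A2). In either case there is $\lambda\in(0,1]$ with $2p\lambda>1$ and
\[
\|\widetilde D_n(t)-\widetilde D_n(s)\|_{2p}\le K(|t-s|\vee\beta_n)^\lambda,\qquad|t-s|\le1 .
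\]
Hence $\|\hat D_n(t)-\widetilde D_n(t)\|_{2p}\le K\beta_n^\lambda$, and the slope of $\hat D_n$ on each grid interval has $L^{2p}$-norm at most $K\beta_n^{\lambda-1}$. Using the first bound if $|t-s|\ge\beta_n$ and the second otherwise, we get
\begin{equation}\label{kolm}
E|\hat D_n(t)-\hat D_n(s)|^{2p}\le K|t-s|^{2p\lambda},\qquad|t-s|\le1 .
\end{equation}

By the martingale central limit theorem \cite[Theorem 3.2]{HH}, the row sums of a martingale difference array $(X_{nk})$ are asymptotically $\mathcal N(0,V)$ if $E\max_kX_{nk}^2\to0$ and $\sum_kX_{nk}^2$ tends in probability to a constant $V$. For $X_{nk}=n^{-1/2}\sum_jc_j\widetilde d_k(\theta_j)$ the second condition follows from (A1). The first holds because $E\max_kX_{nk}^2\le Kn^{-1}(\sum_kE\,w_k^4)^{1/2}=O(n^{-1/2})$. So the finite-dimensional distributions of $\widetilde D_n$, and hence of $\hat D_n$, have the required Gaussian limits.

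Kolmogorov's criterion \cite[Theorem 12.3]{Bi} states that continuous processes on a compact interval are tight if they are tight at its left endpoint and satisfy a bound like \eqref{kolm} with an exponent greater than one on the right. It applies on every compact interval, which proves the theorem. \done

\section{Additional material}

\noindent\textbf{\emph{Proof of Corollary \ref{cor:erg}.}}
By the ergodic theorem, almost surely \eqref{third} holds, $\gamma_n\to\gamma$ at all rational pairs, and the empirical distribution functions making up $H_n$ converge at all rationals. Their limits are continuous, so the last convergence is uniform, and \eqref{spread} follows. Fix such a data sequence. Then \eqref{key} holds, since Step 2 did not use (C1).

It remains to extend $\gamma_n\to\gamma$ to all pairs. We have $\gamma_n(s,t)=E^*D_n^*(s)D_n^*(t)$ and $\gamma_n(t,t)\le W^{2/3}$. If $s,s'$ share a cell of $\cP_N$, and so do $t,t'$, then Cauchy--Schwarz gives
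\[
|\gamma_n(s,t)-\gamma_n(s',t')|\le2W^{1/3}\,(E^*\Omega_{n,N}^4)^{1/4}.
\]
The function $\gamma$ is continuous by dominated convergence, since $d_1$ is almost surely continuous at any given point. Take $s',t'$ rational, and let first $n$ and then $N$ tend to infinity. This yields $\gamma_n(s,t)\to\gamma(s,t)$, so Theorem \ref{thm:main} applies. \done

\end{document}
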